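\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}

\title{Sharp Embedding Theorems for $\omega$-Limit Sets of\\ Almost-Periodic Parabolic Equations on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the skew-product semiflow of
\[
u_t=u_{xx}+f(t,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\mathbb Z,
\]
with $f$ uniformly almost periodic in $t$. Without any spectral hypothesis, we prove that every $\omega$-limit set $\Omega$ embeds into $\R^3\times H(f)$, where $H(f)$ is the hull of $f$. If $f$ is even in $u_x$, then $\Omega$ embeds into $\R^2\times H(f)$, and it embeds into $\R\times H(f)$ except possibly when its unstable space is trivial and its center space has odd dimension at least $3$. Quasi-periodic examples show that the dimensions $3$ and $2$ are optimal. In particular, the planar embedding theorems for autonomous and time-periodic equations fail under quasi-periodic forcing.
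\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of bounded solutions of
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\mathbb Z.
\end{equation}
We assume that $f(t,u,p)$ and its derivatives of order at most two are almost periodic in $t$, uniformly on compact sets of $(u,p)$. The equation is called \emph{reflection symmetric} if
\begin{equation}\label{sym}
f(t,u,-p)=f(t,u,p).
\end{equation}

The hull $H(f)$ is the closure of the time translates of $f$ in the compact open topology. It is compact, and the translation flow $g\cdot t$ on it is minimal and distal \cite{SY}. Let $X\hookrightarrow C^1(S^1)$ be a fractional power space of $-\partial_x^2$ in $L^2(S^1)$. If $u(t)$ solves \eqref{eq} with $g\in H(f)$ in place of $f$ and $u(0)=u_0$, then
\[
\Pi^t(u_0,g)=(u(t),g\cdot t)
\]
defines a local skew-product semiflow on $X\times H(f)$. The $\omega$-limit set $\Omega$ of a bounded orbit is compact and connected, and $\Pi^t$ is a flow on it. We say that $\Omega$ \emph{embeds into} $\R^d\times H(f)$ if there is a continuous injection $\Omega\to\R^d\times H(f)$ preserving the second coordinate. Such a map conjugates $\Pi^t|_\Omega$ to a skew-product flow on a compact subset of $\R^d\times H(f)$.

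For autonomous $f$, an $\omega$-limit set is a rotating wave or consists of shifts of one equilibrium (Massatt \cite{Mas}, Matano \cite{Mat}). For time-periodic $f$, the period map acts on it as a shift (Sandstede and Fiedler \cite{SF}), and under \eqref{sym} it is a single periodic orbit (Chen and Matano \cite{CM}). Even if $f$ depends on $x$, the $\omega$-limit sets of the autonomous equation, or of the period map, embed into the plane (Fiedler and Mallet-Paret \cite{FM}, Tere\v s\v c\'ak \cite{Te}).

The almost periodic theory is due to Shen, Wang and Zhou. Under \eqref{sym}, they proved in \cite{SWZ1} that $\Omega$ contains at most two minimal sets. They also showed that if the center space $V^c(\Omega)$ has dimension at most one, then $\Omega$ is spatially homogeneous or a $1$-cover of $H(f)$. In either case it embeds into $\R\times H(f)$. In \cite{SWZ2} they treated equations without \eqref{sym}, when $\dim V^c(\Omega)\le1$, or when $\dim V^c(\Omega)=2$ and the unstable space $V^u(\Omega)$ has odd dimension. There they also found an $\omega$-limit set which does not embed into a forced circle flow. In \cite{SWZ3} they removed the spectral hypotheses from the results on \emph{minimal} sets: $\Omega$ contains at most two of them up to shifts, and under \eqref{sym} each embeds into $\R\times H(f)$. These results leave open how large the rest of a general $\Omega$ can be. We settle this with the following theorems.

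\medskip
\noindent\textbf{Theorem A.} \emph{Every $\omega$-limit set $\Omega$ embeds into $\R^3\times H(f)$, by means of the spatial mean and one complex Fourier coefficient. Under \eqref{sym}, the map $(v,g)\mapsto(\min v,\max v,g)$ embeds $\Omega$ into $\R^2\times H(f)$. (See Theorem \ref{thA}.)}

\medskip
\noindent\textbf{Theorem B.} \emph{Suppose that $\Omega$ has no spatially homogeneous point, or that $\dim V^u(\Omega)>0$, or that $\dim V^c(\Omega)\notin\{3,5,7,\dots\}$. Then two points in one fiber of $\Omega$ with the same maximum differ by a shift. Under \eqref{sym}, $\Omega$ then embeds into $\R\times H(f)$. (See Theorem \ref{thB}.)}

\medskip
\noindent\textbf{Theorem C.} \emph{There are a quasi-periodic $f=f(t,u)$ and an $\omega$-limit set almost all of whose fibers contain a $2$-cell. After a suitable term $\gamma u_x$ is added to $f$, there is an $\omega$-limit set almost all of whose fibers contain a $3$-cell. Thus neither dimension in Theorem A can be lowered. (See Theorem \ref{thC}.)}

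\medskip
Here a $d$-cell is a homeomorphic image of $[0,1]^d$. A minimal set is an $\omega$-limit set in which either all points are homogeneous or none is. So, for $C^2$ nonlinearities, Theorem B contains the embedding of minimal sets into $\R\times H(f)$ from \cite{SWZ3}. Theorem C shows that this embedding does not extend to all $\omega$-limit sets.

The main difficulty is that two points in one fiber of $\Omega$ are limits of a single orbit along unrelated time sequences. The zero number of their difference need not be constant, in contrast with minimal sets \cite[Lemma 1.1]{SWZ3}. We bound it instead by averaging over all relative shifts. Comparison of a solution with its shifts and reflections goes back to \cite{Mas,Mat,CM,SF}, and shifts are combined with exponential growth estimates in \cite{SWZ3}. Our examples are built over the strange nonchaotic attractors of Fuhrmann \cite{Fu}, whose description rests on \cite{FGJ}.

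Section 2 collects the tools. Theorems A and B are proved in Sections 3 and 4, and the examples are constructed in Section 5.

\section{Preliminaries}

\subsection{Basic notation}

Up to the end of Section 4, $u(t)$ is a fixed bounded solution over $g_0\in H(f)$, and $\Omega$ is its $\omega$-limit set. We put $\sigma_av=v(\cdot+a)$ and
\[
\Sigma\Omega=\{(\sigma_av,g):(v,g)\in\Omega,\ a\in S^1\}.
\]
This set is compact and invariant. For $(v,g)\in\Sigma\Omega$, the entire solution through $v$ is written $v(t)$. By parabolic regularity, bounded orbits are precompact in $C^2(S^1)$ for $t\ge1$.

The fiber of a set $E$ over $g$ is $E_g$. A compact invariant set is a \emph{$1$-cover} if all its fibers are singletons, and an \emph{almost $1$-cover} if one of them is. In the latter case residually many are. Every minimal set of the scalar equations $c'=g(t,c,0)$, $g\in H(f)$, is an almost $1$-cover \cite[Theorem III.3.4]{SY}. We identify numbers with constant functions, and write $\Omega_h$ for the compact invariant set of \emph{homogeneous} (spatially constant) points of $\Omega$.

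We use the following standard consequence of the Krylov--Bogolyubov argument (see \cite{SS}).

\begin{lemma}\label{erg}
Consider a semiflow on a compact metric space and a continuous function $\phi$ with $\int\phi\,d\nu<\kappa$ for every ergodic probability measure $\nu$. Then there are $\kappa'<\kappa$ and $T>0$ such that the average of $\phi$ over any orbit segment of length at least $T$ is at most $\kappa'$.
\end{lemma}

\subsection{Zero number}

Differences of solutions, and their $x$-derivatives, satisfy equations
\begin{equation}\label{lin}
\psi_t=\psi_{xx}+a(t,x)\psi_x+b(t,x)\psi,\quad x\in S^1,
\end{equation}
with bounded continuous coefficients. Let $z(\psi)$ be the number of zeros of $\psi$ in $S^1$.

\begin{lemma}[\cite{An,Ch}]\label{zero}
Let $\psi\not\equiv0$ solve \eqref{lin} on an open time interval. Then $z(\psi(t))$ is finite and nonincreasing. If $\psi(t_0)$ has a multiple zero, then $z(\psi(t_1))>z(\psi(t_2))$ for $t_1<t_0<t_2$.
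\end{lemma}

Call $t$ \emph{regular} if all zeros of $\psi(t)$ are simple. The other times form a discrete set. At a regular time, $z$ is unchanged by $C^1$-small perturbations.

\begin{lemma}[cf.\ {\cite[Lemma 2.4]{SWZ1}}]\label{limit}
Let $\psi\not\equiv0$ solve \eqref{lin}. Let $t_n\to+\infty$, or let $t_n\to-\infty$ and assume that $z(\psi(t))$ stays bounded as $t\to-\infty$. Suppose that $\psi(t_n+t)\to\psi^*(t)$ in $C^1$ for each $t$, where $\psi^*\not\equiv0$ is an entire solution of an equation of the form \eqref{lin}. Then $\psi^*(t)$ has exactly $\lim_n z(\psi(t_n))$ zeros for every $t$, all of them simple.
\end{lemma}

\begin{proof}
The number $z(\psi(t))$ is constant near the relevant end of $\R$. So the count holds at the regular times of $\psi^*$, and Lemma \ref{zero} gives the rest.
\end{proof}

The next lemma is a version of the asymptotics of Henry \cite{He} and Angenent \cite{An2}. We prove it by the device of P\'olya peaks.

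\begin{lemma}\label{growth}
Let $\psi\not\equiv0$ be a bounded solution of \eqref{lin} for $t\le0$. Suppose that $a-\alpha(t)\to0$ and $b-\beta(t)\to0$ uniformly as $t\to-\infty$, with $\alpha,\beta$ bounded and continuous. Then there is an integer $j\ge0$ such that $z(\psi(t))=2j$ for all sufficiently negative $t$, and
\[
\limsup_{t\to-\infty}\frac1{|t|}\Big(\log\|\psi(t)\|_\infty+\int_t^0\beta\Big)=j^2.
\]
\end{lemma}

\begin{proof}
The function $\tilde\psi(t,x)=e^{\int_t^0\beta}\psi(t,x+\int_t^0\alpha)$ solves an equation \eqref{lin} whose coefficients tend to zero as $t\to-\infty$. Put $h(\tau)=\log\|\tilde\psi(-\tau)\|_\infty$ and $\rho=\limsup_{\tau\to\infty}h(\tau)/\tau$. The boundedness of $\psi$ and the maximum principle show that $\rho$ is finite.

Fix $\rho_1<\rho<\rho_2$, and let $\tau_n$ maximize $h(\tau)-\max\{\rho_1\tau,\rho_2\tau-n\}$ on $[0,\infty)$. The maximal values tend to $\infty$, so $\tau_n\to\infty$. The functions $\psi_n(t)=e^{-h(\tau_n)}\tilde\psi(t-\tau_n)$ satisfy $\|\psi_n(0)\|_\infty=1$ and
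\[
\|\psi_n(t)\|_\infty\le e^{-\rho_2t}\quad(t\le0),\qquad
\|\psi_n(t)\|_\infty\le e^{-\rho_1t}\quad(0\le t\le\tau_n).
\]
A subsequence converges in $C^1(S^1)$, locally uniformly in $t$, to a nonzero entire solution of the heat equation with the same bounds. This solution contains only Fourier modes $j$ with $\rho_1\le j^2\le\rho_2$. As $\rho_1,\rho_2$ are arbitrary, $\rho=j^2$ for some $j$. If they are close to $\rho$, the limit is a pure mode with $2j$ simple zeros. Hence $z(\psi(-\tau_n))=2j$ along a subsequence, and monotonicity finishes the proof.
\end{proof}

\subsection{Invariant subspaces}

Let $\Psi(t,\omega)$ be the evolution operator of the equation linearized along the orbit of $\omega\in\Omega$. As in \cite[Section 2.4]{SWZ1}, $V^u$ is the bundle associated with the Sacker--Sell spectral intervals contained in $(0,\infty)$. The bundle $V^c$ is associated with the interval containing $0$, and is zero if there is none. Both have finite constant dimension. We need two facts.
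\begin{itemize}
\item[(S1)] If $\dim V^u(\Omega)>0$, then $\|\Psi(t,\omega)\|\ge\varepsilon e^{\varepsilon t}$ for some $\varepsilon>0$ and all $t\ge0$, $\omega\in\Omega$.
\item[(S2)] For some $\varepsilon>0$, the space $V^u(\omega)\oplus V^c(\omega)$ consists of the values at $t=0$ of those solutions of the linearized equation on $(-\infty,0]$ which are $o(e^{\varepsilon|t|})$.
\end{itemize}

\section{Embedding of $\omega$-limit sets}

If $\Omega\ne\Omega_h$, let $2k\ge2$ be the eventual value of $z(u_x(t))$. If $\Omega=\Omega_h$, put $k=1$. The results of this section are trivial in that case.

\begin{theorem}\label{thA}
For every $\omega$-limit set $\Omega$ the following hold.
\begin{itemize}
\item[\rm(i)] The map
\[
(v,g)\mapsto\Big(\int_{S^1}v\,dx,\ \int_{S^1}v\,e^{-ikx}dx,\ g\Big)\in\R\times\mathbb C\times H(f)
\]
is injective on $\Sigma\Omega$.
\item[\rm(ii)] If $v,w\in(\Sigma\Omega)_g$ have the same minimum and the same maximum, then $w$ is a shift of $v$.
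\item[\rm(iii)] Under \eqref{sym}, the map $(v,g)\mapsto(\min v,\max v,g)$ is injective on $\Omega$. Moreover, for $v,w\in\Omega_g$, one has $v\le w$ if and only if $\min v\le\min w$ and $\max v\le\max w$.
\end{itemize}
\end{theorem}

The theorem rests on the following bound.

\begin{proposition}\label{key}
If $v,w\in(\Sigma\Omega)_g$ are distinct, then $z(v-w)\le2k$.
\end{proposition}

We first study the plane curves $\Gamma_v(x)=(v(x),v_x(x))$. If $\phi\in C^1(S^1)$ has only simple zeros, then $\Gamma_\phi$ crosses the vertical axis exactly at these zeros, always clockwise. Thus
\begin{equation}\label{wind}
\Gamma_\phi\text{ has winding number }-z(\phi)/2\text{ about the origin.}
\end{equation}
The next lemma is known in the autonomous and periodic settings (cf.\ \cite{Mat,CM,SF}).

\begin{lemma}\label{shape}
If $(v,g)\in\Sigma\Omega$ is not homogeneous, then $v_x$ has exactly $2k$ zeros, all simple, and $v$ has least period $2\pi/k$.
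\end{lemma}

\begin{proof}
We may assume $(v,g)\in\Omega$. The first claim is Lemma \ref{limit} for $u_x$. If $\Gamma_v(x)=\Gamma_v(x+a)$, then $v-\sigma_av$ has a multiple zero, so it vanishes identically by Lemma \ref{limit} for $u-\sigma_au$. Over one least period, $\Gamma_v$ is therefore a regular simple closed curve. By Hopf's theorem on turning tangents, $(v_x,v_{xx})$ winds once about the origin. By \eqref{wind}, $v_x$ has two zeros per least period.
\end{proof}

\begin{lemma}\label{curves}
Let $v,w\in C^1(S^1)$ have disjoint curves $\Gamma_v,\Gamma_w$, with $\max v>\max w$. Then $z(v-\sigma_aw)=z(v-\max w)$ for all $a$.
\end{lemma}

\begin{proof}
The map $(x,x')\mapsto\Gamma_v(x)-\Gamma_w(x')$ sends the torus into $\R^2\setminus\{0\}$. Let $x_0$ and $x_0'$ be maximum points of $v$ and $w$. The loop $x\mapsto(x,x+a)$ is homologous to the sum of the loops $(x_0,\cdot)$ and $(\cdot,x_0')$. The image of the first lies in the right half-plane. The image of the second is $\Gamma_{v-\max w}$. Now apply \eqref{wind}.
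\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $v$ or $w$ is constant, use Lemma \ref{shape} and Rolle's theorem. So assume that both are nonconstant, and hence that $v(t),w(t)$ are nonconstant for all $t$.

\emph{Step 1: an averaged bound.} We claim that
\begin{equation}\label{avg}
\int_{S^1}z(v(t)-\sigma_aw(t))\,da\le8\pi k\qquad(t\in\R).
\end{equation}
Let $\xi_i(h)$ and $\eta_j(h)$, $1\le i,j\le2k$, be the inverses of the monotone branches of $v(t)$ and $w(t)$. For all but finitely many $a$, no zero of $v(t)-\sigma_aw(t)$ occurs at a critical level of either function. For such $a$, the zeros correspond to the triples $(i,j,h)$ with $\eta_j(h)-\xi_i(h)\equiv a\pmod{2\pi}$. By Banach's indicatrix formula, the integral in \eqref{avg} equals $\sum_{i,j}\operatorname{Var}(\eta_j-\xi_i)$, with variations taken over the common range. Since $\sum_i\operatorname{Var}\xi_i\le2\pi$ and $\sum_j\operatorname{Var}\eta_j\le2\pi$, the claim follows.

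By monotone convergence, there is a set $D\subset S^1$ of full measure such that $z(v(t)-\sigma_aw(t))$ stays bounded as $t\to-\infty$ for each $a\in D$.

\emph{Step 2: backward limit pairs.} Let $(v(t_n),w(t_n),g\cdot t_n)\to(v^*,w^*,g^*)$ with $t_n\to-\infty$, and put $\psi_a(t)=v^*(t)-\sigma_aw^*(t)$. We claim that for \emph{every} $a$, either $\psi_a\equiv0$ or all zeros of $\psi_a(0)$ are simple. Otherwise $z(\psi_a(s_1))>z(\psi_a(s_2))$ for some regular times $s_1<0<s_2$. This inequality persists for nearby $a\in D$, contrary to Lemma \ref{limit}.

\emph{Step 3: some limit pair is not a pair of equal constants.} If $v^*$ is not a shift of $w^*$, then their curves are disjoint by Step 2. In particular their maxima differ. Lemma \ref{curves} and Rolle's theorem give $z(\psi_a(0))\le2k$ for all $a$.

If $v^*$ is a nonconstant shift of $w^*$, then by Step 2 the number $z(v^*-\sigma_av^*)$ is constant for $0<a<2\pi/k$. It equals $2k$, because $(\sigma_av^*-v^*)/a\to v^*_x$ in $C^1$ as $a\to0$.

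In both cases, for all but finitely many $a$, the function $\psi_a(0)$ has at most $2k$ zeros, all simple. For these $a$, monotonicity gives $z(v(t)-\sigma_aw(t))\le2k$ for all $t$. Letting $a\to0$ at a regular time $t<0$ of $v-w$, we obtain $z(v-w)\le2k$.

\emph{Step 4: every limit pair is a pair of equal constants.} Then $v_x$, $w_x$ and $v-w$ tend to zero uniformly as $t\to-\infty$. Lemma \ref{growth} applies to all three functions, with the same $\alpha(t)=g_p(t,v(t,0),0)$ and $\beta(t)=g_u(t,v(t,0),0)$. For $v_x$ and $w_x$ the integer $j$ is $k$. We may assume that $v(t)-w(t)$ has a zero for all $t\le0$, since otherwise $z(v-w)=0$. Then
\[
\|v(t)-w(t)\|_\infty\le2\pi\big(\|v_x(t)\|_\infty+\|w_x(t)\|_\infty\big).
\]
So the integer $j$ of $v-w$ is at most $k$, and $z(v-w)\le2k$.
\end{proof}

Below, ``period'' refers to the circle $\R/(2\pi/k)\mathbb Z$. Proposition \ref{key} allows at most two zeros per period.

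\begin{lemma}\label{touch}
Let $v,w\in(\Sigma\Omega)_g$ be distinct, and let $v-w$ have a multiple zero. Then $v\ge w$ or $v\le w$, and $v-w$ has only one zero per period.
\end{lemma}

\begin{proof}
Let $\psi(t)=v(t)-w(t)$. At a regular time $t>0$, the number of zeros per period is even and less than two, hence zero. So $\psi$ has a strict sign for $t>0$, and we may assume $\psi(0)\ge0$.

Suppose that $\psi(0)$ has two zeros in a period. Enclose them in disjoint closed arcs at whose endpoints $\psi(t)>0$ for $-\varepsilon\le t\le0$. By the strong maximum principle, $\psi(-\varepsilon)$ is negative somewhere in each arc. It then has at least four zeros per period, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(i) We use the classical Sturm--Hurwitz argument. Suppose that $\psi=v-w\ne0$ is orthogonal to $1$, $\cos kx$ and $\sin kx$. It changes sign, so it has exactly two zeros per period and changes sign at both. Some combination $P$ of these three functions has the same zeros and also changes sign at both. Then $\int\psi P\ne0$, a contradiction.

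(ii) Shift $w$ so that $v$ and $w$ have a common maximum point, and suppose $v\ne w$. Then $v$ is not constant. By Lemma \ref{touch} we may assume $v\ge w$. At a minimum point of $v$ we have $v=\min w\le w$. This gives a second zero in the period, contrary to Lemma \ref{touch}.

(iii) We begin as in \cite{CM} and \cite[Proposition 3.2]{SWZ1}. For each $a$, the function $u(t,2a-x)-u(t,x)$ solves an equation \eqref{lin} and vanishes at $x=a$. So $u_x(t,a)$ is identically zero or eventually has a strict sign. Hence $v_xw_x\ge0$ for any two functions $v,w$ occurring in $\Omega$. By Lemma \ref{shape}, all these functions have a common maximum point $x_0$. Injectivity now follows from (ii).

By Lemma \ref{limit}, $v(2x_0-\cdot)=v$ for all these functions. So they are even about $x_0$ and about $x_1=x_0+\pi/k$, and $x_1$ is a common minimum point. Let $v,w\in\Omega_g$ and $\psi=w-v$, with $\psi(x_0)\ge0$ and $\psi(x_1)\ge0$. Suppose $\psi(\xi)<0$ for some $\xi\in(x_0,x_1)$. Then $\psi$ has a zero in $[x_0,\xi)$ and one in $(\xi,x_1]$. By injectivity, at least one of them lies in $(x_0,x_1)$. Its mirror image is a third zero in the period, which is impossible. Thus $v\le w$. The converse is clear.
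\end{proof}

\section{$\omega$-limit sets with scalar dynamics}

Call $\Omega$ \emph{scalar} if any two points in one fiber with the same maximum differ by a shift. Under \eqref{sym}, Theorem \ref{thA}(iii) shows that $(v,g)\mapsto(\max v,g)$ then embeds $\Omega$ into $\R\times H(f)$.

For $\omega=(v,g)\in\Omega$ put $\beta(\omega)=g_u(0,v|_{x=0},0)$. The \emph{exponent} of an ergodic measure $\nu$ on $\Omega_h$ is $\Lambda(\nu)=\int\beta\,d\nu$. The following theorem contains Theorem B.

\begin{theorem}\label{thB}
If $\Omega$ is not scalar, then $\Omega_h$ is nonempty and carries ergodic measures $\nu_-$ and $\nu_+$ with
\[
\Lambda(\nu_-)\le0,\qquad\Lambda(\nu_+)\ge k^2.
\]
Moreover, $\dim V^u(\Omega)=0$, and $\dim V^c(\Omega)$ is odd and at least $2k+1$.
\end{theorem}

The two measures come from the next two lemmas. The \emph{range} of $v$ is $[\min v,\max v]$.

\begin{lemma}\label{unordered}
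Suppose that $\Omega_h$ is empty or that all its ergodic measures have positive exponent. Then no two distinct points in a fiber of $\Sigma\Omega$ are ordered, and $\Omega$ is scalar.
\end{lemma}

\begin{proof}
By Lemma \ref{erg} there is $T>0$ with $\int_0^T\beta(\Pi^t\omega)\,dt\ge1$ on $\Omega_h$. Let $n(t)$ be an orbit in $\Omega_h$. For small $\delta>0$, a homogeneous solution at distance $\delta$ from $n$ at some time is at distance at least $\delta$ a time $T$ later. In between, the distance is at least a fixed multiple of $\delta$. Comparison and iteration give:
\begin{itemize}
\item[$(*)$] A bounded solution lying strictly above or strictly below an orbit in $\Omega_h$ at some time stays bounded away from that orbit afterwards.
\end{itemize}

\emph{Step 1: there is a homogeneous minimal set $N$ such that the range of every $v\in(\Sigma\Omega)_g$ meets $N_g$.} Solve $c'=g_0(t,c,0)$ backward from $c(j)=u(j,0)$. By comparison, $c(t)$ stays in the range of $u(t)$ for $0\le t\le j$. Letting $j\to\infty$ along a subsequence gives a solution $c(t)$ in the range of $u(t)$ for all $t\ge0$.

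Let $N$ be a minimal subset of its $\omega$-limit set, and choose $g^*$ with $N_{g^*}=\{c^*\}$. Let $n(t)$ be an orbit in $N$ over $g_0$. Take $t_j\to\infty$ with
\[
(u(t_j),c(t_j),g_0\cdot t_j)\to(u^*,c^*,g^*).
\]
Then also $n(t_j)\to c^*$.

If $u^*$ is not constant, Lemma \ref{limit} for $u-c$ gives $\min u^*<c^*<\max u^*$. Then $u(t_j)-n(t_j)$ changes sign for large $j$, so $u(t)-n(t)$ never has a strict sign. If $u^*$ is constant, then $u^*=c^*$ and $N\subset\Omega_h$, and $(*)$ gives the same conclusion. Thus $n(t)$ always lies in the range of $u(t)$. Passing to limits proves the claim.

\emph{Step 2.} Suppose that $v\ge w$ are distinct points of $(\Sigma\Omega)_g$, so that $v(t)>w(t)$ for $t>0$. We claim that every limit pair $(v^*,w^*)$ as $t\to+\infty$ satisfies
\[
\text{(I) }v^*=w^*\text{ is constant},\qquad\text{or}\qquad\text{(II) }\min v^*>\max w^*.
\]
If $v^*$ is a shift of $w^*$, then $v^*=w^*$, since they are ordered and have equal means. As $v(1)>\sigma_aw(1)$ for small $a$, we also get $v^*\ge\sigma_av^*$ for small $a$. This gives (I). Otherwise the two curves are disjoint by Lemma \ref{limit}. Then $v^*>w^*$, and Lemma \ref{curves} gives (II).

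Take a limit pair over $g^*$. Both ranges contain $c^*$, so (I) holds and $N\subset\Omega_h$. Two orbits in $N$ over the same base point become arbitrarily close when the base approaches $g^*$. By $(*)$, $N$ is therefore a $1$-cover. Step 1 now excludes (II) for every limit pair.

Hence $v(t)$ and $w(t)$ are asymptotic in $C^1$ to the orbit of $N$ over $g$. The positive function $v-w$ solves an equation \eqref{lin} in which $b$ differs by $o(1)$ from $\beta$ along that orbit. By the maximum principle, $\min(v(t)-w(t))$ grows exponentially, a contradiction.

Finally, let $v,w\in\Omega_g$ have the same maximum, and shift $w$ so that they have a common maximum point. If they were then distinct, they would be ordered by Lemma \ref{touch}. So $\Omega$ is scalar.
\end{proof}

\begin{lemma}\label{large}
If $\emptyset\ne\Omega_h\ne\Omega$, then $\Lambda(\nu)\ge k^2$ for some ergodic measure $\nu$ on $\Omega_h$.
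\end{lemma}

\begin{proof}
Otherwise Lemma \ref{erg} gives $T$ with $\int_0^T(\beta(\Pi^t\omega)-k^2)\,dt\le-2$ on $\Omega_h$. For $\omega=(v,g)$ put $E(\omega)=\|v_x\|_2$.

Along an orbit in $\Omega$, the function $p=v_x$ solves $p_t=p_{xx}+g_pp_x+g_up$, and $\|p_x\|_2\ge k\|p\|_2$ by Lemma \ref{shape}. If $E(\omega)$ is small, then $\omega$ is close to $\Omega_h$. On $[0,T]$, the coefficient $g_p$ is then within $\varepsilon$ of a function of $t$ alone, and $g_u$ is within $\varepsilon$ of $\beta$. Since $\int pp_x=0$,
\[
\frac12\frac d{dt}\|p\|_2^2\le\big(\beta+\varepsilon-(1-\varepsilon)k^2\big)\|p\|_2^2.
\]
So there is $\delta_0>0$ such that $E(\Pi^T\omega)\le E(\omega)/2$ whenever $\omega\in\Omega$ and $E(\omega)\le\delta_0$.

Fix $\delta\in(0,\delta_0]$. By compactness, for all large $t$, the inequality $\|u_x(t)\|_2\le\delta$ implies $\|u_x(t+T)\|_2\le\delta$. As $\Omega_h\ne\emptyset$, the inequality holds along a whole progression $t_0+jT$, $j\ge0$. Thus every point of $\Omega$ has the form $\Pi^s\omega$ with $\omega\in\Omega$, $0\le s\le T$ and $E(\omega)\le\delta$. Letting $\delta\to0$ gives $\Omega=\Omega_h$, a contradiction.
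\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
A homogeneous $\Omega$ is scalar, so the two lemmas provide $\nu_-$ and $\nu_+$. For $\omega\in\Omega_h$, the operator $\Psi(t,\omega)$ multiplies $e^{ijx}$ by a number of modulus
\[
\exp\Big(\int_0^t\beta(\Pi^s\omega)\,ds-j^2t\Big).
\]
At a $\nu_-$-typical point this rules out the growth in (S1), so $\dim V^u(\Omega)=0$. At a $\nu_+$-typical point, (S2) shows that $V^c(\omega)$ contains all Fourier modes $|j|\le k$. This space is finite-dimensional and shift invariant. It is therefore the sum of the constants and of planes $\operatorname{span}\{\cos jx,\sin jx\}$, and its dimension is odd.
\end{proof}

\section{Examples}

We start from a known result on the Riccati equation
\begin{equation}\label{ric}
c'=q(y\cdot t)-c^2.
\end{equation}

\begin{proposition}[Fuhrmann \cite{Fu}]\label{fuhr}
There are a minimal linear flow $y\cdot t$ on $Y=\mathbb T^2$ and a function $q\in C^2(Y)$ with a unique minimum point, such that \eqref{ric} has a compact minimal set $M\subset\R\times Y$ whose fibers are intervals $[c_-(y),c_+(y)]$, with $c_-<c_+$ almost everywhere.
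\end{proposition}

This follows from Theorem 2.1 of \cite{Fu}, the paragraph after it, and Theorem 2.3(iii). The vector field there is $-Bx^2+B$ minus a multiple of a bump function on $Y$. We put $c=Bx$ and take for $M$ the maximal invariant set at the bifurcation parameter.

Let $\lambda=\int_Y(c_+-c_-)\,dy>0$, where $dy$ is normalized Lebesgue measure. Choose $R>0$ with $R^2>\max|q|$. All bounded entire solutions of \eqref{ric} lie in $(-R,R)$. Put
\[
F(y,c)=q(y)-c^2+\chi(c),
\]
where $\chi$ is smooth, vanishes on $[-R,\infty)$, and makes $F(\cdot,-R-2)$ positive. Consider
\begin{equation}\label{ex}
u_t=\mu u_{xx}+F(y\cdot t,u),\quad x\in S^1.
\end{equation}
After a rescaling of time this has the form \eqref{eq} and satisfies \eqref{sym}. Its hull is $Y$, since $q$ has a unique minimum point. So the following theorem implies Theorem C.

\begin{theorem}\label{thC}
For residually many $\mu\in(0,\lambda)$, equation \eqref{ex} has an $\omega$-limit set $\Omega$ with $k=1$ and the following properties.
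\begin{itemize}
\item[\rm(i)] $\Omega_y$ contains a $2$-cell for almost every $y$.
\item[\rm(ii)] $\Omega_h=M$, and $\Omega$ and $\Sigma\Omega$ are almost $1$-covers of $Y$.
\item[\rm(iii)] $(\Sigma\Omega)_y$ contains a $3$-cell for almost every $y$. For residually many $\gamma\in\R$, the set $\Sigma\Omega$ is an $\omega$-limit set of $u_t=\mu u_{xx}+\gamma u_x+F(y\cdot t,u)$.
\end{itemize}
\end{theorem}

We shall follow a solution which crosses an orbit of $M$ forever. The position of that orbit and the amplitude of the solution will be the two coordinates of the cell.

\subsection{The homogeneous dynamics}

Write $m=(c,y)\in M$, $m\cdot t=(c(t),y\cdot t)$ and $\beta(m)=-2c$. Any three solutions $c_1<c_2<c_3$ of \eqref{ric} satisfy
\begin{equation}\label{ratio}
\frac d{dt}\log(c_3-c_1)=-(c_1+c_3),\qquad
\frac d{dt}\log\frac{c_2-c_1}{c_3-c_2}=c_3-c_1>0.
\end{equation}
Together with Poincar\'e recurrence and Birkhoff's theorem, this has three consequences.
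\begin{itemize}
\item[(M1)] We have $\int(c_-+c_+)\,dy=0$. The only ergodic measures on $M$ are those on the graphs of $c_-$ and $c_+$, and $\beta$ has mean $\lambda$ and $-\lambda$ on them, respectively.
\item[(M2)] Let $\bar c(y)$ be the largest initial value of a bounded entire solution of \eqref{ric}. Then $\bar c$ is upper semicontinuous, and $\bar c=c_+$ almost everywhere.
\item[(M3)] For almost every $y$, and uniformly for $c$ in compact subsets of $(c_-(y),c_+(y))$,
\[
c(t)-c_\pm(y\cdot t)\to0,\qquad\frac1{|t|}\int_0^t\beta(m\cdot s)\,ds\to-\lambda\qquad(t\to\pm\infty).
\]
\end{itemize}

\subsection{Crossing solutions}

Fix a nondegenerate compact interval $I\subset(0,\lambda)$. It suffices to treat $\mu\in I$. For $m=(c,y)\in M$ and $|\theta|\le1$, let $u^\theta$ solve \eqref{ex} with initial value $c+\theta+\cos x$. It stays in $[-R-2,R+2]$, is even in $x$, and decreases on $[0,\pi]$. Let $K$ bound $|F_u|$ on this range.

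\begin{lemma}\label{threshold}
There is exactly one $\theta$ such that
\begin{equation}\label{cross}
\min u^\theta(t)\le c(t)\le\max u^\theta(t)\quad\text{for all }t\ge0.
\end{equation}
It depends continuously on $(\mu,m)\in I\times M$.
\end{lemma}

\begin{proof}
The values of $\theta$ for which $u^\theta$ eventually lies strictly above $c$, and those for which it eventually lies strictly below, form disjoint open subsets of $[-1,1]$. They contain $1$ and $-1$, respectively. This gives existence.

Both $p=u_x^\theta$ and $\zeta=\partial_\theta u^\theta>0$ solve $\psi_t=\mu\psi_{xx}+F_u\psi$. Comparison with the heat kernel gives constants $0<\kappa_1<\kappa_2$ such that nonnegative solutions satisfy
\[
\kappa_1\int\psi(t)\le\psi(t+1,x)\le\kappa_2\int\psi(t).
\]
We use the Birkhoff--Hopf contraction argument. Let $r_-$ and $r_+$ be the minimum and maximum of $p/\zeta$ at time $t$. Apply the lower bound to $p-r_-\zeta$ and $r_+\zeta-p$, and the upper bound to $\zeta$. It follows that the oscillation of $p/\zeta$ at time $t+1$ is at most $(1-\kappa_1/\kappa_2)(r_+-r_-)$. Since $p(t,0)=0$, we get $p/\zeta\to0$ uniformly in $x$ and $\theta$.

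Suppose that $\theta<\theta'$ both satisfy \eqref{cross}. For large $t$, the function $x\mapsto u^{\theta+(\theta'-\theta)x/\pi}(t,x)$ is strictly increasing on $[0,\pi]$. Then
\[
c(t)\le u^\theta(t,0)<u^{\theta'}(t,\pi)\le c(t),
\]
which is absurd. Continuity follows from uniqueness, as \eqref{cross} is a closed condition.
\end{proof}

Denote this solution by $u^{\mu,m}$. Let $Z_\mu\subset X\times M$ be the closure of
\[
\{(u^{\mu,m}(t),m\cdot t):m\in M,\ t\ge0\}.
\]
It is compact and positively invariant, and all its orbits have the crossing property \eqref{cross}. For $(v,m)\in Z_\mu$ put
\[
A(v)=-\int_0^\pi v_x\sin x\,dx,\qquad\osc v=\max v-\min v\ \ge\ \|v-c\|_\infty.
\]

\begin{lemma}\label{amp}
There is $C>0$, independent of $\mu\in I$, such that on $Z_\mu$
\begin{equation}\label{ampeq}
A\le\osc v\le CA,\qquad A'=(\beta-\mu+\eta)A,
\end{equation}
where $\eta$ is continuous on $Z_\mu$ and $|\eta|\le CA$. Hence, along an orbit with $A>0$,
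\begin{equation}\label{bern}
\Big|\frac{e^{S(t)}}{A(t)}-\frac1{A(0)}\Big|\le C\int_0^te^{S(s)}ds,\qquad S(t)=\int_0^t(\beta(m\cdot s)-\mu)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The function $p=-v_x\ge0$ solves $p_t=\mu p_{xx}+F_up$ on $[0,\pi]$ with Dirichlet conditions. Testing with $\sin x$ gives the equation for $A$, with
\[
\eta=\frac1A\int_0^\pi\big(F_u(y,v)-F_u(y,c)\big)\,p\sin x\,dx
\]
and $\eta=0$ where $A=0$. Thus $|\eta|\le\text{const}\cdot\osc v$ and $|A'|\le(\mu+K)A$. Clearly $A\le\osc v$.

It remains to prove $\osc v\le CA$, and it suffices to do so along $u^{\mu,m}$. Since $|\sin n\xi|\le n\sin\xi$, the Dirichlet heat kernel at time $1$ is at most a constant times $\sin\xi$. Hence
\[
\|p(t+1)\|_\infty\le C'A(t)\le C''A(t+1).
\]
For $t\le1$, use $p\le e^K\sin x$ and $A(0)=\pi/2$. Finally, $(e^S/A)'=-\eta e^S/A$ gives \eqref{bern}.
\end{proof}

The next lemma says that, on average, the nonlinearity does not speed up the growth of $A$.

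\begin{lemma}\label{sub}
{\rm(a)} If $(v,(c,y))$ lies on an entire orbit in $Z_\mu$ and $c=\bar c(y)$, then $v\equiv c$.

{\rm(b)} For each $\mu\in I$ and $\varepsilon>0$, one has $\int_0^t\eta\le\varepsilon t$ for all large $t$, uniformly over the orbits in $Z_\mu$.
\end{lemma}

\begin{proof}
(a) The entire solution $v(t)$ lies below the solution of \eqref{ric} which starts from $R+2$ at time $-T$. As $T\to\infty$, these decrease to a bounded entire solution. So $v\le\bar c(y)=c$. If $v\not\equiv c$, then $v(t)<c(t)$ for $t>0$, contrary to the crossing property.

(b) By Lemma \ref{erg}, it suffices to show $\int\eta\,d\nu\le0$ for each ergodic $\nu$ on $Z_\mu$. This is clear if $A=0$ almost everywhere. Otherwise $A>0$ almost everywhere, and recurrence of $\log A$ gives $\int(\beta-\mu+\eta)\,d\nu=0$. The support of $\nu$ consists of entire orbits. By (a) and (M2), $\nu$ cannot project to the measure on the graph of $c_+$. So $\int\beta\,d\nu=\lambda$ by (M1), and $\int\eta\,d\nu=\mu-\lambda<0$.
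\end{proof}

\subsection{Prescribing position and amplitude}

Fix $\lambda'\in(\max I,\lambda)$ and put $\kappa=\lambda'-\max I$. For $j\in\mathbb N$ let
\[
P_j=\Big\{m\in M:\int_0^t\beta(m\cdot s)\,ds\le j-\lambda'|t|\text{ for all }t\in\R\Big\},\qquad r_j=\frac{\kappa}{2Ce^j}.
\]

\begin{lemma}\label{baire}
For residually many $(\mu,m)\in I\times M$, the $\omega$-limit set $\hat\Omega\subset Z_\mu$ of the orbit $(u^{\mu,m}(t),m\cdot t)$ has the following property. For all $j$, all $m^*\in P_j$ and all $r\in[0,r_j]$, it contains a point $(v,m^*)$ with $\osc v=r$.
\end{lemma}

\begin{proof}
Fix $j,N\in\mathbb N$, a rational $r\in(0,r_j)$, and a set $V$ from a countable base of $M$ which contains some $m^*\in P_j$. The set
\[
G=\{(\mu,m):\ m\cdot t\in V\text{ and }|\osc u^{\mu,m}(t)-r|<1/N\text{ for some }t>N\}
\]
is open. By Baire's theorem and compactness, it suffices to show that $G$ is dense. Let $\mu_1<\mu_2$ in $I$, let $\bar\mu$ be their midpoint, and let $U\subset M$ be open and nonempty.

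The orbit of a typical point on the graph of $c_+$ is dense in $M$. So there are $m_n\to m^*$ for which
\[
H_n(\tau)=\int_{-\tau}^0\beta(m_n\cdot s)\,ds
\]
satisfies $H_n(\tau)/\tau\to-\lambda$ as $\tau\to\infty$. As $n\to\infty$, $H_n$ converges locally uniformly to a function $H$ with $H(\tau)\ge\lambda'\tau-j$.

Let $\tau_n$ be the first $\tau>0$ with $H_n(\tau)=\bar\mu\tau-j-1$. Then $\tau_n\to\infty$. By minimality, there is $\ell$ such that every orbit segment of length $\ell$ meets $U$. Choose $t_n\in[\tau_n-\ell,\tau_n]$ with $m_n'=m_n\cdot(-t_n)\in U$. Then
\begin{equation}\label{H}
H_n(\tau)\ge\bar\mu\tau-j-1\quad(0\le\tau\le t_n),\qquad H_n(t_n)=\bar\mu t_n+O(1).
\end{equation}
Put $A_n(\mu)=A(u^{\mu,m_n'}(t_n))$. By \eqref{bern},
\[
\frac1{A_n(\mu_1)}\le\frac2\pi e^{\mu_1t_n-H_n(t_n)}+C\int_0^{t_n}e^{\mu_1\tau-H_n(\tau)}d\tau.
\]
By \eqref{H}, the first term tends to zero and dominated convergence applies to the second. Hence
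\[
\limsup_{n\to\infty}\frac1{A_n(\mu_1)}\le\frac{Ce^j}{\kappa}=\frac1{2r_j}.
\]
On the other hand, \eqref{ampeq}, \eqref{H} and Lemma \ref{sub}(b) give
\[
\log A_n(\mu_2)\le(\bar\mu-\mu_2+o(1))\,t_n\to-\infty.
\]
So for large $n$, the continuous function $\mu\mapsto\osc u^{\mu,m_n'}(t_n)$ exceeds $r$ at $\mu_1$ and is less than $r$ at $\mu_2$. It equals $r$ at some $\mu\in(\mu_1,\mu_2)$. Also $t_n>N$ and $m_n'\cdot t_n=m_n\in V$ for large $n$. Thus $(\mu,m_n')\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By the Kuratowski--Ulam theorem, for residually many $\mu\in I$ there is an $m$ as in Lemma \ref{baire}. The image $\Omega$ of $\hat\Omega$ in $X\times Y$ is the $\omega$-limit set of $u^{\mu,m}$, and $k=1$.

(i) Let $y$ be as in (M3), and let $J\subset(c_-(y),c_+(y))$ be a nondegenerate compact interval. Then $J\times\{y\}\subset P_j$ for some $j$. Consider the compact set
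\[
Q=\{(v,c):\ c\in J,\ (v,(c,y))\in\hat\Omega,\ \osc v\le r_j\}.
\]
For $(v,c)\in Q$ with $A(v)>0$, \eqref{bern} gives $e^{S(t)}/A(t)\ge1/r_j-Ce^j/\kappa=1/(2r_j)$. If $A(v)=0$, then $v\equiv c$. In either case, by (M3),
\begin{equation}\label{fast}
\|v(t)-c(t)\|_\infty\le e^{-(\lambda+\mu+o(1))t}\qquad(t\to\infty).
\end{equation}
In contrast, let $w_1\ge w_2$ be distinct solutions, both uniformly asymptotic to $c_+(y\cdot t)$. Their difference solves a linear equation with potential $-2c_+(y\cdot t)+o(1)$. The maximum principle gives
\begin{equation}\label{slow}
\min(w_1(t)-w_2(t))\ge e^{-(\lambda+o(1))t}.
\end{equation}

If $(v,c),(v,\tilde c)\in Q$, then \eqref{fast}, together with \eqref{slow} for $c(t)$ and $\tilde c(t)$, forces $c=\tilde c$. So $Q$ embeds into $\Omega_y$.

If $(v,c),(\tilde v,c)\in Q$ and $\osc v=\osc\tilde v$, then $\max v-\max\tilde v=\min v-\min\tilde v$. By Theorem \ref{thA}(iii), $v$ and $\tilde v$ are ordered. Now \eqref{fast} and \eqref{slow} force $v=\tilde v$. So $(v,c)\mapsto(c,\osc v)$ is injective on $Q$. By Lemma \ref{baire}, it is a homeomorphism onto $J\times[0,r_j]$.

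(ii) For residually many $y$, the fiber $M_y$ is a singleton and $\bar c$ is continuous at $y$. For such $y$, (M2) and the closedness of $M$ give $M_y=\{\bar c(y)\}$. By Lemma \ref{sub}(a), $\Omega_y=(\Sigma\Omega)_y=M_y$. In particular $\Omega_h\ne\emptyset$. The crossing property gives $\Omega_h\subset M$, so $\Omega_h=M$ by minimality.

(iii) Let $v_{c,r}$ be the point of the cell in (i) with coordinates $(c,r)$. For $r>0$ its only maximum point is $0$. So $(a,c,r)\mapsto\sigma_av_{c,r}$ embeds $[0,1]\times J\times[r_j/2,r_j]$ into $(\Sigma\Omega)_y$.

The function $\sigma_{\gamma t}u^{\mu,m}(t)$ solves the equation with drift $\gamma$, and its $\omega$-limit set lies in $\Sigma\Omega$. For each point of a countable dense subset of $\Omega$, choose times $t_n\to\infty$ along which the orbit of $u^{\mu,m}$ converges to that point. Given an open arc of $S^1$ and $N\in\mathbb N$, the set of $\gamma$ for which $\gamma t_n$ lies in the arc for some $n\ge N$ is open and dense. By Baire's theorem, for residually many $\gamma$ the $\omega$-limit set is all of $\Sigma\Omega$.
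\end{proof}

\begin{remark}
By (ii), any two points in one fiber of $\Sigma\Omega$ are proximal. A flow homomorphism into the distal flow $Y$ is therefore constant on fibers. So $\Omega$ is not conjugate to any skew-product flow on a subset of $\R\times Y$, even by a map that is not required to preserve the base point. The same holds for $\Sigma\Omega$, with the drift, and $\R^2\times Y$.
\end{remark}

\begin{remark}
After time is rescaled, the two exponents of $\Omega_h=M$ are $\pm\lambda/\mu$, and $\lambda/\mu$ can be arbitrarily close to $1=k^2$. So the bound $\Lambda(\nu_+)\ge k^2$ in Theorem \ref{thB} cannot be improved in general.
\end{remark}

\end{document}
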